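\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Collimation and Logarithmic Decay of the Poynting Flux\\
for Steady Magnetohydrodynamic Winds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We determine the behavior at infinity of steady axisymmetric winds in ideal magnetohydrodynamics, both Newtonian and special relativistic. We consider bounded weak solutions whose radial velocity is bounded away from zero, and prove that the stream surfaces carrying a rotating magnetic field always turn toward the axis. Outside a thin set of radii $R$, these surfaces follow power laws with explicit exponents, and the Poynting flux is asymptotic to an explicit constant divided by $\log R$. This proves, in a sharp form, the collimation law that Heyvaerts and Norman derived by formal asymptotics. Shocks and current sheets are allowed, and no equatorial symmetry is assumed. The main difficulty is that the inertial terms neglected in the formal theory cannot be controlled pointwise. We avoid such estimates by testing the momentum equations with vector fields built from the stream function. The resulting upper bound for the magnetic energy coincides with a lower bound imposed by conservation of flux, and this determines the far field.

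\section{Introduction and Main Results}\label{Sintro}

Why the outflows of young stars, pulsars and galactic nuclei form jets is a basic question in astrophysical fluid dynamics. The standard model is a steady axisymmetric flow of perfectly conducting gas leaving a rotating magnetized source. It goes back to Parker \cite{Parker} and Weber and Davis \cite{WD}; see \cite{Beskin} for a survey. Rotation winds up the magnetic field, and the tension of the toroidal field pulls the gas toward the axis. This effect is seen in the self-similar solutions of Blandford and Payne \cite{BP} and in the computations of Sakurai \cite{Sakurai} and of Bogovalov and Tsinganos \cite{BT}.

In 1989, Heyvaerts and Norman \cite{HN} argued that every such wind collimates. They found two possibilities. Either the Poynting flux tends to zero and the stream surfaces are paraboloidal, or it has a positive limit and the wind contains a cylindrical core. Chiueh, Li and Begelman \cite{CLB} extended the argument to relativistic winds, and Eichler \cite{Eichler} and Begelman and Li \cite{BL} pointed out that the process is logarithmically slow. Bogovalov \cite{Bogovalov} argued for the presence of a cylindrical core, while Okamoto \cite{Okamoto} disputed global collimation altogether. Later, Heyvaerts and Norman \cite{HN1,HN2,HN3} used matched asymptotic expansions to argue for the first possibility, with an electric current decaying like $1/\log R$ and stream surfaces following power laws.

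These arguments are formal. They take a polytropic flow to have regular asymptotic behavior, and drop the terms in the force balance across the stream surfaces that are then small. But a fast wind is governed by a hyperbolic system, and it may carry shocks and oscillations out to infinity. To our knowledge, neither collimation nor the decay of the Poynting flux has been proved. In this paper we prove both for weak solutions, with the exact rate.

We treat the Newtonian equations ($\eps=0$) and the special relativistic equations ($\eps=1$, unit speed of light) together. The unknowns are the rest density $\rho$, the pressure $p$, the magnetic field $B$, and $u=\Gamma v$, where $v$ is the velocity and $\Gamma=\sqrt{1+\eps|u|^2}$. The electric field and the enthalpy are
\[
E=B\times v,\qquad h=\frac{\gamma}{\gamma-1}\frac{p}{\rho},\quad \gamma>1 .
\]
Let $(R,\theta,\phi)$ be spherical coordinates, $r=R\sin\theta$, and $\Phi=-M/R$, where $M\geq0$, and $M=0$ if $\eps=1$. The steady equations are
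\begin{align}
&\Div(\rho u)=0,\qquad \Div B=0,\qquad \curl E=0,\label{Emass}\\
&\Div T=-\rho\nabla\Phi,\label{Emom}\\
&\Div(\rho\,\mathfrak e\,u+E\times B)=0,\label{Eenergy}
\end{align}
where
\[
T=\rho(1+\eps h)\,u\otimes u+\Big(p+\frac{|B|^2+\eps|E|^2}{2}\Big)\mathrm{Id}-B\otimes B-\eps E\otimes E ,
\]
and $\mathfrak e=\frac12|u|^2+h+\Phi$ if $\eps=0$, $\mathfrak e=(1+h)\Gamma$ if $\eps=1$.

By a {\it wind} we mean an axisymmetric solution of (\ref{Emass})--(\ref{Eenergy}) in $\Omega=\{R>1\}$, in the sense of distributions, such that
\begin{align}
&\rho>0,\quad p\geq 0,\quad u_R\geq c_0,\quad \rho+|u|+h\leq C_0\quad\text{a.e. in }\Omega,\label{A1}\\
&1/\rho\text{ and }B\text{ are bounded on bounded sets},\qquad |E|\leq C_0r\ \text{ for }1<R<2,\label{A2}
\end{align}
for some positive constants $c_0$, $C_0$. The unit sphere stands for any sphere beyond which the gas moves outward. A bound $|E|\leq Cr$ in the shell $1<R<2$ is automatic if the solution is Lipschitz near the axis there.

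Every wind has a stream function $\psi$, given by
\begin{equation}\label{Epsi}
\partial_\theta\psi=Rr\rho u_R,\qquad \partial_R\psi=-r\rho u_\theta ,
\end{equation}
which increases from $0$ at $\theta=0$ to a constant $m$ at $\theta=\pi$. Thus each stream surface is a graph $\theta=\theta(R,\psi)$. We shall see that there are bounded functions $k$ and $\mathcal E$ on $(0,m)$ such that
\begin{equation}\label{Eint}
E=-k(\psi)\nabla\psi,\qquad \mathfrak e+w=\mathcal E(\psi),\qquad\text{where } w=-k\,rB_\phi .
\end{equation}
Here $w$ is the Poynting flux per unit mass flux. In the usual notation $k\,d\psi=\Omega_F\,da$, where $a$ is the magnetic flux function and $\Omega_F$ the angular velocity of the field lines. Define
\[
U=\begin{cases}\sqrt{2\mathcal E},&\eps=0,\\ \sqrt{\mathcal E^2-1},&\eps=1,\end{cases}
\qquad \Gamma_\infty=\sqrt{1+\eps U^2},\qquad
\Lambda(\psi)=\int_0^\psi\frac{|k|}{U}\,d\psi' .
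\]
So $U$ is the value that $|u|$ would have if all the energy were kinetic. It turns out that $U\geq c_0$.

Our main result is the following.

\begin{thm}\label{Tmain}
For every wind there are numbers $0\leq\psi_1\leq\psi_2\leq m$ and a set $\mathcal X\subset(e,\infty)$ with
\[
\int_{\mathcal X}\frac{dR}{R\log R}<\infty
\]
such that the following hold, with $\Lambda_1=\Lambda(\psi_1)$ and $\Lambda_2=\Lambda(m)-\Lambda(\psi_2)$.
\begin{enumerate}
\item (Collimation) As $R\to\infty$, $\theta(R,\psi)\to0$ for $\psi<\psi_1$ and $\theta(R,\psi)\to\pi$ for $\psi>\psi_2$. Moreover, $k=0$ a.e. in $(\psi_1,\psi_2)$.
\item (Radial momentum) As $R\to\infty$,
\[
\int_{|x|=R}T_{RR}\,dS=2\pi\int_0^mU\,d\psi-\frac{\pi(\Lambda_1^2+\Lambda_2^2)+o(1)}{\log R}.
\]
\item (Shape of the stream surfaces) On every stream surface with $0<\Lambda(\psi)<\Lambda(m)$, as $R\to\infty$ outside $\mathcal X$,
\[
\frac{\log r}{\log R}\to
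\begin{cases}\Lambda(\psi)/\Lambda_1,&\text{if }\Lambda(\psi)\leq\Lambda_1,\\
(\Lambda(m)-\Lambda(\psi))/\Lambda_2,&\text{if }\Lambda(\psi)\geq\Lambda_1.\end{cases}
\]
\item (Decay of the Poynting flux) Let $\ell=\Lambda_1$ on $(0,\psi_1)$ and $\ell=\Lambda_2$ on $(\psi_1,m)$. As $R\to\infty$ outside $\mathcal X$, $w\log R\to\ell\,\Gamma_\infty|k|$ in $L^1((0,m),d\psi)$. In particular,
\[
\log R\int_{|x|=R}(E\times B)\cdot e_R\,dS\to2\pi\int_0^m\ell\,\Gamma_\infty|k|\,d\psi .
\]
\item (Bipolarity) If $k\neq0$ a.e., then $0<\psi_1=\psi_2<m$, and this value is determined by the axial thrust:
\[
\int_0^{\psi_1}U\,d\psi-\int_{\psi_1}^mU\,d\psi=\lim_{R\to\infty}\frac1{2\pi}\int_{|x|=R}e_3\cdot Te_R\,dS .
\]
\item (Absence of exceptional radii) There is $\delta_0=\delta_0(c_0,C_0,\gamma)>0$ such that $\mathcal X$ can be taken to be a null set if
\begin{equation}\label{Esmall}
u_\theta^2+u_\phi^2+h+|B|^2/\rho\leq\delta_0\quad\text{for all large }R .
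\end{equation}
\end{enumerate}
\end{thm}

We add some comments on the statement.

\begin{rmk}
{\rm The theorem decides the alternative in \cite{HN}. No wind has a Poynting flux with a positive limit. No bundle of stream surfaces on which $k\not\equiv0$ stays inside a cylinder or becomes conical. The logarithmic law and the power-law shapes were predicted in \cite{HN1,HN2,HN3}. What is new is that they are proved, and that they hold for all winds, including those with shocks, with arbitrary reversals of the field, or without equatorial symmetry. No entropy condition is needed.}
\end{rmk}

\begin{rmk}
{\rm Theorem \ref{Tmain} describes every solution satisfying (\ref{A1})--(\ref{A2}). We do not prove the global existence of winds with $k\not\equiv0$. The hypotheses describe an unconfined outflow with finite fluxes and nonzero inertia. They exclude the solutions in \cite{BP}, which are singular on the axis, and Michel's force-free monopole \cite{Michel}, which is conical and has constant Poynting flux.}
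\end{rmk}

The plan of the paper is as follows. In Section \ref{Sstream} we obtain the first integrals for weak solutions and compute the stress tensor. In Section \ref{Scoll} we derive two momentum identities and deduce collimation. Section \ref{Ssharp} contains the main estimate, a sharp upper bound for the deficit of radial momentum. In Section \ref{Sfar} it is matched with a lower bound, which gives the shape of the stream surfaces and the Poynting flux. The last two assertions are proved in Section \ref{Slast}.

\section{Stream Function and First Integrals}\label{Sstream}

From now on we fix a wind. Constants $c$, $C$ and those implied by $O(\cdot)$ may depend on it. We write $u_p=u_Re_R+u_\theta e_\theta$ and use the variables
\[
s=\log R,\qquad \chi=\log\tan\frac\theta2,\qquad\text{so that}\quad \sin\theta=\frac1{\cosh\chi},\quad d\theta=\sin\theta\,d\chi .
\]

By the continuity equation, (\ref{Epsi}) defines a function $\psi$ which is Lipschitz on bounded sets. Since $|\partial_R\psi|\leq Cr$, it is constant on each half of the axis. By (\ref{A1}) and (\ref{A2}), the map $(s,\theta)\mapsto(s,\psi)$ is a locally bi-Lipschitz homeomorphism from $(0,\infty)\times(0,\pi)$ onto $(0,\infty)\times(0,m)$. We regard all quantities as functions of $(s,\psi)$ when convenient. Then
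\begin{equation}\label{Elag}
\theta_s=\frac{u_\theta}{u_R},\qquad\text{and}\qquad d\psi=\rho u_Rr^2\,d\chi\quad\text{for fixed }s .
\end{equation}
For a function $X$ we put
\[
\langle X\rangle(s)=\int_0^\pi XR^2\sin\theta\,d\theta=\int_0^m\frac{X}{\rho u_R}\,d\psi .
\]
Relations between such integrals are understood to hold for a.e. $s$, and we use continuous representatives when they exist.

For smooth flows, the following first integrals are classical \cite{Chandra,Mestel,Beskin}.

\begin{lem}\label{Lint}
There are bounded functions $\beta$, $k$, $\mathcal E$ of $\psi$ such that (\ref{Eint}) holds and
\begin{equation}\label{EBE}
B=\rho\,(\beta u-k\Gamma r\,e_\phi),\qquad E=k\rho r\,(u_\theta e_R-u_Re_\theta).
\end{equation}
\end{lem}
\begin{pf}
Suppose that $g$ is locally bounded in the strip $(0,\infty)\times(0,\pi)$ and that the form $g\,d\psi$ is closed there. Then $g\,d\psi=d\Psi$ with $\Psi$ locally Lipschitz. In the variables $(s,\psi)$ one has $\Psi_s=0$, so $g=\Psi_\psi$ depends on $\psi$ only. This applies in particular if $\Div(g\rho u_p)=0$.

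The equation $\curl E=0$ shows that $rE_\phi$ is constant. Since $E$ is bounded near the axis, $E_\phi=0$. Hence the poloidal part of $B$ equals $\beta\rho u_p$ with $\beta=B_R/(\rho u_R)$, and $\Div B=0$ gives $\beta=\beta(\psi)$. Define $k$ by the first formula in (\ref{EBE}). Then $E=B\times u/\Gamma$ is given by the second formula, that is, $E=-k\nabla\psi$. So $k\,d\psi$ is closed and $k=k(\psi)$. The poloidal part of $E\times B$ is $w\rho u_p$, and (\ref{Eenergy}) shows that $\mathfrak e+w$ is a function of $\psi$.

Finally, $\beta$, $|k|=|E|/(\rho r|u_p|)$ and $\mathcal E$ are bounded in the shell $1<R<2$ by (\ref{A1}) and (\ref{A2}), and every stream surface crosses this shell.
\end{pf}

Two nonnegative quantities will measure the distance from free radial motion:
\[
z=k^2\rho r^2,\qquad d=u_\theta^2+u_\phi^2+h+\beta^2\rho .
\]
The first comes from the wound-up field. The second collects the transverse motion, the heat and the poloidal field. We also set
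\[
\mathcal D=T_{\theta\theta}+T_{\phi\phi},\qquad q=r^2\Big(p+\frac{|B|^2-\eps|E|^2}{2}\Big).
\]

\begin{lem}\label{Lstress}
The functions $z$ and $d$ are bounded, and
\begin{align}
&w=\Gamma z+O(d\sqrt z),\qquad c\rho d\leq\mathcal D\leq C\rho d,\label{Ew}\\
&\frac{T_{RR}}\rho=\Big(1+\eps h-\frac{\beta^2\rho}2\Big)u_R^2+\frac p\rho+\frac z2(\Gamma^2+\eps u_R^2)+O(d\sqrt{z+d}),\label{ETRR}\\
&T_{\theta\theta}=\tfrac12\rho z+O(\mathcal D),\qquad T_{R\theta}=\rho u_Ru_\theta(1+\eps h+\eps z-\beta^2\rho),\label{ETtt}\\
&T\nabla\psi=r^{-2}q\,\nabla\psi,\qquad q\geq0,\qquad z\leq|k|\sqrt{2q}+Cd .\label{Eq}
\end{align}
\end{lem}
\begin{pf}
By (\ref{A1}), $d$ is bounded. By (\ref{EBE}), $w=\Gamma z-\beta k\rho ru_\phi$, and $|\beta k\rho ru_\phi|\leq d\sqrt z$. As $w=\mathcal E-\mathfrak e$ is bounded, so is $z$. Next, (\ref{EBE}) gives
\begin{gather*}
\frac{B_R^2}{\rho}=\beta^2\rho u_R^2,\qquad \frac{B_\theta^2}{\rho}=O(d^2),\qquad \frac{B_\phi^2}{\rho}=\Gamma^2z+O(d\sqrt{z+d}),\\
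\frac{E_R^2}{\rho}=zu_\theta^2,\qquad \frac{E_\theta^2}{\rho}=zu_R^2 .
\end{gather*}
The definition of $T$ yields
\[
\mathcal D=\rho(1+\eps h)(u_\theta^2+u_\phi^2)+2p+B_R^2+\eps E_R^2 ,
\]
which is comparable to $\rho d$ because $u_R\geq c_0$. Formulas (\ref{ETRR}) and (\ref{ETtt}) follow by substitution, using $\Gamma^2-\eps u_R^2=1+O(d)$.

The vector $\nabla\psi$ is orthogonal to $u$ and $B$ and parallel to $E$. This gives the first formula in (\ref{Eq}). The component of $B$ orthogonal to $u$ has length $\rho|k|\Gamma r|u_p|/|u|$, and $\Gamma^2-\eps|u|^2=1$. Hence
\[
|B|^2-\eps|E|^2\geq\rho^2k^2r^2\frac{|u_p|^2}{|u|^2}.
\]
Thus $q\geq0$ and $z|u_p|/|u|\leq|k|\sqrt{2q}$. Since $1-|u_p|/|u|\leq Cd$, the lemma follows.
\end{pf}

\section{Momentum Identities and Collimation}\label{Scoll}

We test (\ref{Emom}) with two kinds of vector fields. The first is Morawetz's multiplier $e_R$ \cite{Morawetz}. The second is $g\sin\theta\,e_\theta$, where $g$ depends on the stream function. It gives an exact version of Bennett's pinch relation \cite{Bennett}, whose approximate form is central in \cite{HN1,HN2,HN3}. The use of a primitive of the density as a multiplier is familiar from pressure estimates for compressible flows \cite{Lions}.

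Put
\begin{gather*}
J=\langle T_{RR}\rangle,\qquad D=\langle\mathcal D\rangle,\qquad Q=\int_0^mq\,d\psi,\\
Z=\int_0^mz^2\,d\psi,\qquad \mathcal R=Z+D+e^{-s}.
\end{gather*}
By (\ref{Ew}), $D$ is comparable to $\int_0^md\,d\psi$. Call $g(\psi,\chi)$ {\it admissible} if it is a finite sum of products $g_1(\psi)g_2(\chi)$ of Lipschitz functions, with $g_2'$ compactly supported. For such $g$, set
\[
A_g=\langle g\sin\theta\,T_{R\theta}\rangle .
\]

\begin{lem}\label{Lid}
The functions $J$ and $A_g$ are bounded and locally Lipschitz, and
\begin{align}
J'&=D-Me^{-s}\langle\rho\rangle,\label{Eid1}\\
A_g'+A_g&=\langle g\cos\theta\,\mathcal D\rangle+\langle g_\chi T_{\theta\theta}\rangle+\int_0^mg_\psi\,q\,d\psi .\label{Eid2}
\end{align}
\end{lem}
\begin{pf}
Boundedness follows from $|T_{RR}|+|T_{R\theta}|\leq C\rho$ and $\langle\rho\rangle\leq m/c_0$. For every Lipschitz vector field $X$ with compact support in $\Omega$,
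\[
\int T:\nabla X\,dx=\int\rho\nabla\Phi\cdot X\,dx .
\]
After integration in $\phi$, the volume element is $2\pi R^3\sin\theta\,d\theta\,ds$. For $X=\varphi(s)e_R$ one has $R\,T:\nabla X=\varphi'T_{RR}+\varphi\mathcal D$. This gives (\ref{Eid1}).

Since $\sin\theta\,e_\theta=\cos\theta\,e_R-e_3$,
\[
R\,T:\nabla(\sin\theta\,e_\theta)=\cos\theta\,\mathcal D-\sin\theta\,T_{R\theta}.
\]
Take $X=\varphi(s)\,g\sin\theta\,e_\theta$, which is Lipschitz and orthogonal to $\nabla\Phi$. Using $\nabla\chi=e_\theta/r$ and (\ref{Eq}), we find
\[
R\,T:\nabla X=(\varphi'-\varphi)\,g\sin\theta\,T_{R\theta}
+\varphi\Big(g\cos\theta\,\mathcal D+g_\chi T_{\theta\theta}+g_\psi\,q\,\frac{\partial_\theta\psi}{R^2\sin\theta}\Big).
\]
Integration gives (\ref{Eid2}) in the sense of distributions. The right-hand sides of both identities are locally bounded.
\end{pf}

Since $J$ is bounded and $D\geq0$, (\ref{Eid1}) shows that $D\in L^1(0,\infty)$ and that $J$ has a limit $J_\infty$. More precisely,
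\begin{equation}\label{EH}
J(s)=J_\infty-H(s)+O(e^{-s}),\qquad\text{where } H(s)=\int_s^\infty D(s')\,ds' .
\end{equation}
The nonincreasing function $H$ is the deficit of radial momentum. The next lemma relates it to the magnetic energy.

\begin{lem}\label{Lexp}
The function $U$ is well defined, and $c_0\leq U\leq C$ a.e. Moreover,
\begin{equation}\label{EuU}
|u_R-U|+|\Gamma-\Gamma_\infty|\leq C(z+d+e^{-s}),
\end{equation}
and, with $\mathfrak r=z^2+d\sqrt{z+d}+e^{-s}$,
\begin{equation}\label{Edef}
U-\frac{T_{RR}}{\rho u_R}=\frac z{2U}+\frac1U\Big(\frac{u_\theta^2+u_\phi^2}2+\frac h\gamma\Big)+\frac{U\beta^2\rho}2+O(\mathfrak r).
\end{equation}
\end{lem}
\begin{pf}
Since $\iint d\,d\psi\,ds<\infty$, for a.e. $\psi$ there is a sequence $s\to\infty$ along which $d\to0$. By (\ref{Ew}), $w\geq-Cd$. Passing to the limit in (\ref{Eint}) gives $\mathcal E\geq c_0^2/2$ if $\eps=0$, and $\mathcal E\geq\sqrt{1+c_0^2}$ if $\eps=1$. So $U\geq c_0$.

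Note that $(z+d+e^{-s})^2\leq C\mathfrak r$. We claim that
\[
u_R^2=U^2-(u_\theta^2+u_\phi^2)-2\Gamma_\infty^2(h+z)+O(\mathfrak r).
\]
For $\eps=0$ this is (\ref{Eint}) combined with (\ref{Ew}). For $\eps=1$ these give $\Gamma(1+h+z)=\Gamma_\infty+O(\mathfrak r)$. Hence $\Gamma^2=\Gamma_\infty^2(1-2h-2z)+O(\mathfrak r)$, which is the claim. Since $u_R,U\geq c_0$, we obtain (\ref{EuU}) and then
\[
u_R=U-\frac1U\Big(\frac{u_\theta^2+u_\phi^2}2+\Gamma_\infty^2(h+z)\Big)+O(\mathfrak r).
\]
By (\ref{ETRR}) and (\ref{EuU}),
\[
\frac{T_{RR}}{\rho u_R}=u_R+\Big(\eps h-\frac{\beta^2\rho}2\Big)U+\frac p{\rho U}+\frac{z(\Gamma_\infty^2+\eps U^2)}{2U}+O(\mathfrak r).
\]
Now (\ref{Edef}) follows from $\Gamma_\infty^2-\eps U^2=1$ and $h-p/\rho=h/\gamma$.
\end{pf}

The undifferentiated term $A_g$ in (\ref{Eid2}) acts as a friction. Up to a quadratic error it is itself a derivative. Indeed, put
\[
V_g(s)=\int_0^mU(\psi)\int_{\pi/2}^{\theta(s,\psi)}g(\psi,\chi(\vartheta))\sin\vartheta\,d\vartheta\,d\psi .
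\]
By (\ref{Elag}), (\ref{ETtt}) and (\ref{EuU}),
\[
\frac{T_{R\theta}}{\rho u_R}=U\theta_s+O\big(\sqrt d\,(z+d+e^{-s})\big).
\]
Therefore, with $C$ independent of $g$,
\begin{equation}\label{EAV}
\begin{aligned}
|A_g|&\leq C\sup|g\sin\theta|\,\sqrt D,\\
|A_g-V_g'|&\leq C\sup|g\sin\theta|\,\big(\sqrt{DZ}+D+e^{-s}\big).
\end{aligned}
\end{equation}

On each sphere we also regard $\Lambda(\psi)$ as a function of $\chi$. By (\ref{Elag}), $\Lambda_\chi=|k|\rho r^2u_R/U$. Define
\begin{equation}\label{EW}
W(s)=\frac12\int_{\mathbb R}\Lambda_\chi^2\,d\chi=\int_0^m\frac{z\,u_R}{2U^2}\,d\psi,\qquad Y(s)=\int_0^m\frac z{2U}\,d\psi .
\end{equation}

\begin{prop}\label{Pcoll}
One has $\mathcal R\in L^1(0,\infty)$, $J_\infty=\int_0^mU\,d\psi$, and
\begin{equation}\label{EHYW}
H=Y+O(\mathcal R)=W+O(\mathcal R).
\end{equation}
There is a nondecreasing function $\theta_\infty$ such that $\theta(s,\psi)\to\theta_\infty(\psi)$ at each of its points of continuity. Assertion 1 of Theorem \ref{Tmain} holds, $\Lambda(m)=\Lambda_1+\Lambda_2$, and
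\begin{equation}\label{Eequator}
\Lambda\big|_{\chi=0}\to\Lambda_1\quad\text{as }s\to\infty .
\end{equation}
\end{prop}
\begin{pf}
By (\ref{Eq}), $Z\leq C(Q+D)$. Taking $g=\psi$ in (\ref{Eid2}) and (\ref{EAV}), we get
\[
(A_g+V_g)'\geq Q-C\big(\sqrt{DZ}+D+e^{-s}\big)\geq\tfrac12Q-C(D+e^{-s}).
\]
The function $A_g+V_g$ is bounded. Hence $Q$, $Z$ and $\mathcal R$ are integrable.

Integrating (\ref{Edef}) gives $J=\int_0^m U\,d\psi-Y+O(\mathcal R)$. Since $Y\leq C\sqrt Z$, the value of $J_\infty$ is found by letting $s\to\infty$ along a sequence on which $\mathcal R\to0$. Then (\ref{EHYW}) follows from (\ref{EH}) and (\ref{EuU}).

Let $g$ be any Lipschitz function of $\psi$ alone. The right-hand side of (\ref{Eid2}) is integrable, so $A_g\to0$. By (\ref{EAV}), $(A_g+V_g)'$ is integrable too. Thus
\[
V_g=-\int_0^mg\,U\cos\theta\,d\psi
\]
has a limit. As $c_0\leq U\leq C$, the functions $\cos\theta(s,\cdot)$ converge weakly. The functions $\theta(s,\cdot)$ are increasing, so by Helly's theorem every sequence has a pointwise convergent subsequence. All the limits agree a.e. with one nondecreasing function $\theta_\infty$, and hence they agree with it at its points of continuity.

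Let $\psi_1=\sup\{\psi:\theta_\infty=0\}$ and $\psi_2=\inf\{\psi:\theta_\infty=\pi\}$, with the values $0$ and $m$ respectively if these sets are empty. The limits in assertion 1 follow by monotonicity. Let $\psi'<\psi''$ be points of continuity of $\theta_\infty$ in $(\psi_1,\psi_2)$. Then $\chi(s,\psi')$ and $\chi(s,\psi'')$ stay bounded, and the Cauchy--Schwarz inequality gives
\[
\big(\Lambda(\psi'')-\Lambda(\psi')\big)^2\leq2W(s)\big(\chi(s,\psi'')-\chi(s,\psi')\big)\leq C\sqrt{Z(s)}
\]
for large $s$. As $Z$ is integrable, $\Lambda(\psi')=\Lambda(\psi'')$. So $\Lambda$ is constant on $[\psi_1,\psi_2]$, which means that $k=0$ a.e. there. Finally, all limit points of $\psi|_{\chi=0}$ lie in $[\psi_1,\psi_2]$, and (\ref{Eequator}) follows.
\end{pf}

\section{Sharp Estimate for the Momentum Deficit}\label{Ssharp}

Set
\[
\kappa=\tfrac12(\Lambda_1^2+\Lambda_2^2).
\]
We shall use (\ref{Eid2}) to prove an averaged form of the inequality $Y^2\leq\kappa D$. Since $Y$ is close to $H$ and $D=-H'$, this is a Riccati inequality for $H$. The friction term is not negligible near the equator, so that region is treated separately.

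\begin{prop}\label{Pupper}
$\displaystyle\limsup_{s\to\infty}sH(s)\leq\kappa$.
\end{prop}
\begin{pf}
Fix $\lambda\in(1,2)$ and $\eta>0$. For large $t$ put
\[
N=\sqrt t,\qquad \Delta=H(t)-H(\lambda t)=\int_t^{\lambda t}D\,ds,
\]
and let $\varphi(s)=\min\{1,\operatorname{dist}(s,\mathbb R\setminus[t,\lambda t])\}$. Below, $o(1)$ refers to $t\to\infty$. In particular, $\Delta=o(1)$. Multiplying (\ref{Eid2}) by $\varphi$ gives, for admissible $g$,
\begin{equation}\label{Etest}
\int\varphi\Big(\langle g_\chi T_{\theta\theta}\rangle+\int_0^mg_\psi q\,d\psi\Big)ds
\leq\Delta\sup|g|+\int(\varphi-\varphi')A_g\,ds .
\end{equation}

Step 1. The region $|\chi|<2N$. Take $g=\max\{-2N,\min\{\chi,2N\}\}$. Then $|g\sin\theta|\leq|\chi|/\cosh\chi\leq1$. By (\ref{EAV}) and the integrability of $\mathcal R$,
\[
\int(\varphi-\varphi')A_g\,ds=\int\varphi V_g'\,ds+o(1)
=\int_{\lambda t-1}^{\lambda t}V_g\,ds-\int_t^{t+1}V_g\,ds+o(1).
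\]
By Proposition \ref{Pcoll} and dominated convergence, both integrals on the right tend to
\[
\int_0^mU(\psi)\int_{\pi/2}^{\theta_\infty(\psi)}\chi(\vartheta)\sin\vartheta\,d\vartheta\,d\psi .
\]
So the right-hand side of (\ref{Etest}) is $2N\Delta+o(1)$. Here $g_\psi=0$, and $g_\chi$ is the indicator function of $\{|\chi|<2N\}$. Since $\rho z\leq2T_{\theta\theta}+C\mathcal D$ by (\ref{ETtt}), we conclude that
\begin{equation}\label{Emid}
\int\varphi\int_{\{|\chi|<2N\}}\frac z{2U}\,d\psi\,ds\leq CN\Delta+o(1).
\end{equation}

Step 2. The region $|\chi|\geq2N$. Let $a_i=\Lambda_i+\eta$, $\kappa_\eta=\frac12(a_1^2+a_2^2)$, and $\zeta(\chi)=\min\{1,(\chi/N-1)_+\}$. Take
\[
g=\zeta(\chi)\Big(1-\frac{\Lambda(m)-\Lambda(\psi)}{a_2}\Big)_+-\zeta(-\chi)\Big(1-\frac{\Lambda(\psi)}{a_1}\Big)_+ .
\]
This function satisfies
\[
|g|\leq1,\qquad |g\sin\theta|\leq2e^{-N},\qquad 0\leq g_\chi\leq\frac1N,\qquad g_\psi\geq0 .
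\]
Since $T_{\theta\theta}\geq-C\mathcal D$, (\ref{Etest}) and (\ref{EAV}) give
\begin{equation}\label{EBennett}
\int\varphi\int_0^mg_\psi q\,d\psi\,ds\leq\Big(1+\frac CN\Big)\Delta+Cte^{-N}.
\end{equation}

By (\ref{Eequator}), for large $s$ one has $\Lambda<a_1$ where $\chi\leq0$, and $\Lambda(m)-\Lambda<a_2$ where $\chi\geq0$. Thus $g_\psi=\Lambda'/a_1$ for $\chi\leq-2N$, and $g_\psi=\Lambda'/a_2$ for $\chi\geq2N$, where $\Lambda'=|k|/U$. The integrals of $\Lambda'\,d\psi$ over these two regions are at most $a_1$ and $a_2$. By (\ref{Eq}) and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{\{|\chi|\geq2N\}}\frac z{2U}\,d\psi
&\leq\int_{\{|\chi|\geq2N\}}\sqrt{q/2}\,\Lambda'\,d\psi+CD\\
&\leq\Big(\kappa_\eta\int_0^mg_\psi q\,d\psi\Big)^{1/2}+CD .
\end{align*}
Applying the Cauchy--Schwarz inequality in $s$ and then (\ref{EBennett}), we obtain
\begin{equation}\label{Epolar}
\int\varphi\int_{\{|\chi|\geq2N\}}\frac z{2U}\,d\psi\,ds\leq(1+o(1))\sqrt{\kappa_\eta(\lambda-1)t\Delta}+o(1).
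\end{equation}

Step 3. Iteration. Add (\ref{Emid}) and (\ref{Epolar}), and note that $N\Delta=\sqrt\Delta\sqrt{t\Delta}=o(1)\sqrt{t\Delta}$. By (\ref{EHYW}) and the monotonicity of $H$,
\[
\int\varphi Y\,ds=\int\varphi H\,ds+o(1)\geq(\lambda-1)tH(\lambda t)+o(1).
\]
Writing $y(s)=sH(s)$, we arrive at
\begin{equation}\label{Erec}
\frac{\lambda-1}\lambda\,y(\lambda t)\leq(1+o(1))\Big[\kappa_\eta(\lambda-1)\Big(y(t)-\frac{y(\lambda t)}\lambda\Big)\Big]^{1/2}+o(1).
\end{equation}
In particular $y(\lambda t)\leq\frac12y(t)+C$ for large $t$. As $y$ is continuous, it is bounded. Let $\bar y=\limsup y$, and let $t\to\infty$ along a sequence on which $y(\lambda t)\to\bar y$. Then (\ref{Erec}) yields
\[
\frac{\lambda-1}\lambda\,\bar y\leq(\lambda-1)\sqrt{\kappa_\eta\bar y/\lambda},
\]
that is, $\bar y\leq\lambda\kappa_\eta$. It remains to let $\lambda\to1$ and $\eta\to0$.
\end{pf}

\section{Far Field Behavior of the Stream Surfaces and the Poynting Flux}\label{Sfar}

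We first define the exceptional set. Since $\mathcal R$ is integrable, there is a positive function $\omega(s)\to\infty$ with $\int_1^\infty\omega\mathcal R\,ds<\infty$. Let
\[
\mathcal S=\{s>1:\ s\,\omega(s)\mathcal R(s)>1\},
\]
enlarged by the null set on which the preceding relations may fail. Then
\begin{equation}\label{Egood}
\int_{\mathcal S}\frac{ds}s<\infty,\qquad s\mathcal R(s)\to0\quad\text{as }s\to\infty\text{ outside }\mathcal S .
\end{equation}
We take $\mathcal X=\{e^s:s\in\mathcal S\}$. Only the properties (\ref{Egood}) will be used.

Let $L_s(\xi)$ be the value of $\Lambda(\psi)$ at $R=e^s$, $\chi=s\xi$. This function is nondecreasing in $\xi$, with limits $0$ and $\Lambda(m)$ at $\mp\infty$, and
\[
\|L_s'\|_{L^2(\mathbb R)}^2=2sW(s).
\]
For $a\geq1$ put
\[
f_a=\frac1a\big(\Lambda_1\mathbf 1_{(-a,0)}+\Lambda_2\mathbf 1_{(0,a)}\big),\qquad L(\xi)=\int_{-\infty}^\xi f_1 .
\]

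\begin{prop}\label{Pprofile}
As $s\to\infty$ outside $\mathcal S$, $L_s'\to f_1$ in $L^2(\mathbb R)$ and $L_s\to L$ uniformly. Moreover, $sH(s)\to\kappa$ as $s\to\infty$ without restriction.
\end{prop}
\begin{pf}
By (\ref{Epsi}) and (\ref{A1}), $\psi\leq Cr^2$ for $\theta\leq\pi/2$, and $m-\psi\leq Cr^2$ for $\theta\geq\pi/2$. At $\chi=\pm as$ one has $r\leq2e^{(1-a)s}$. Together with (\ref{Eequator}), this shows that for every $a>1$,
\[
L_s(-a)\to0,\qquad L_s(0)\to\Lambda_1,\qquad L_s(a)\to\Lambda_1+\Lambda_2 .
\]
Hence
\begin{equation}\label{Epair}
\int_{\mathbb R} L_s'f_a\,d\xi\to\frac{2\kappa}a=\|f_a\|_{L^2}^2,
\end{equation}
and so
\[
\|L_s'-f_a\|_{L^2}^2=2sW(s)-\frac{2\kappa}a+o(1).
\]
Outside $\mathcal S$ one has $\limsup sW\leq\kappa$, by (\ref{EHYW}), (\ref{Egood}) and Proposition \ref{Pupper}. Since $f_a\to f_1$ in $L^2$ as $a\to1$, it follows that $L_s'\to f_1$ in $L^2$ and $sW\to\kappa$ outside $\mathcal S$. As $L_s(0)\to L(0)$, we get $L_s\to L$ uniformly on $[-1,1]$, and then on $\mathbb R$ by monotonicity.

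By (\ref{EHYW}), $sH\to\kappa$ outside $\mathcal S$. Given $\lambda>1$, (\ref{Egood}) shows that $[s,\lambda s]$ contains a point outside $\mathcal S$ for all large $s$. Since $H$ is nonincreasing, $\liminf sH\geq\kappa/\lambda$. Letting $\lambda\to1$ and using Proposition \ref{Pupper} completes the proof.
\end{pf}

Assertion 2 of Theorem \ref{Tmain} follows from (\ref{EH}) and Propositions \ref{Pcoll} and \ref{Pprofile}.

To prove assertion 3, let $0<\Lambda(\psi)<\Lambda(m)$. The equation $L(\xi)=\Lambda(\psi)$ has a unique solution $\xi\in(-1,1)$. Since $L_s(\chi(s,\psi)/s)=\Lambda(\psi)$, uniform convergence gives $\chi(s,\psi)/s\to\xi$ outside $\mathcal S$. Therefore
\[
\frac{\log r}{\log R}=1-\frac{\log\cosh\chi}s\to1-|\xi| ,
\]
which is the stated exponent.

To prove assertion 4, note that $|k|\Lambda_\chi=zu_R/U$. By (\ref{Ew}) and (\ref{EuU}),
\[
w=\Gamma_\infty|k|\Lambda_\chi+O(z^2+d+e^{-s}).
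\]
Since $s\Lambda_\chi=L_s'$ and $\Lambda'\,d\psi=L_s'\,d\xi$,
\begin{align*}
\int_0^m\big|sw-\ell\,\Gamma_\infty|k|\big|\,d\psi
&\leq C\int_{\mathbb R}|L_s'-\ell(\psi)|\,L_s'\,d\xi+Cs\mathcal R\\
&\leq C\|L_s'-f_1\|_{L^2}\|L_s'\|_{L^2}+C\int_{\mathbb R}|f_1-\ell(\psi)|\,L_s'\,d\xi+Cs\mathcal R .
\end{align*}
The bounded function $f_1-\ell(\psi)$ vanishes except for $|\xi|>1$ and between the equator and the surface $\psi=\psi_1$. So the last integral is at most
\[
C\big(L_s(-1)+\Lambda(m)-L_s(1)+|L_s(0)-\Lambda_1|\big).
\]
All terms tend to zero outside $\mathcal S$. The Poynting flux through the sphere equals $2\pi\int_0^mw\,d\psi$, and assertion 4 follows.

\section{Bipolarity and Absence of Exceptional Radii}\label{Slast}

\begin{prop}\label{Pbipolar}
Assertion 5 of Theorem \ref{Tmain} holds.
\end{prop}
\begin{pf}
If $k\neq0$ a.e., then $\psi_1=\psi_2$ by assertion 1, and $\kappa>0$. Let
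\[
K=\langle e_3\cdot Te_R\rangle=\langle\cos\theta\,T_{RR}-\sin\theta\,T_{R\theta}\rangle .
\]
Testing (\ref{Emom}) with $\varphi(s)e_3$ gives $K'=O(e^{-s})$, so $K=K_\infty+O(e^{-s})$. Let $s\to\infty$ along a sequence on which $\mathcal R\to0$. By (\ref{Edef}) and (\ref{ETtt}), $K_\infty=\int_0^mU\cos\theta_\infty\,d\psi$. This is the formula for the thrust.

Suppose that $\psi_1=m$. Then $K_\infty=J_\infty$, and (\ref{EH}) gives $K-J=H+O(e^{-s})$. By Lemma \ref{Lstress}, $T_{RR}\geq\rho(c_0^2-Cd)$ and $|T_{R\theta}|\leq C\rho\sqrt d$. Since $\sin^2\theta\leq2(1-\cos\theta)$, Young's inequality yields
\[
K-J=-\big\langle(1-\cos\theta)T_{RR}+\sin\theta\,T_{R\theta}\big\rangle\leq CD .
\]
Hence $H\leq C(D+e^{-s})$ is integrable, which contradicts $sH\to\kappa>0$. The case $\psi_1=0$ is excluded in the same way, with $-K$ in place of $K$.
\end{pf}

\begin{prop}\label{Pall}
If (\ref{Esmall}) holds with $\delta_0=\delta_0(c_0,C_0,\gamma)$ small enough, then $s\mathcal R(s)\to0$ as $s\to\infty$ outside a null set.
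\end{prop}
\begin{pf}
One has $\beta^2\rho=B_R^2/(\rho u_R^2)$ and $z=|E|^2/(\rho|u_p|^2)$. So (\ref{Esmall}) gives $z+d\leq C\delta_0$ for large $s$, with $C$ depending only on $c_0$ and $C_0$. In this region the bound for $U$, and the constant multiplying $z^2+d\sqrt{z+d}$ in (\ref{Edef}), depend only on $c_0$, $C_0$ and $\gamma$. For small $\delta_0$, (\ref{Edef}) therefore gives
\[
U-\frac{T_{RR}}{\rho u_R}\geq\frac z{2U}(1-C_1z)+cd-Ce^{-s},\qquad\text{with } C_1z\leq\frac12 .
\]
The integral of the left-hand side over $(0,m)$ is $H+O(e^{-s})$. It follows first that $Y+D\leq C/s$. Put $\sigma=s^{-1/2}$. Splitting the integral according to whether $z\leq\sigma$, we then get
\begin{equation}\label{Esplit}
s\int_{\{z\leq\sigma\}}\frac z{2U}\,d\psi+cs\Big(D+\int_{\{z>\sigma\}}z\,d\psi\Big)\leq sH+o(1)=\kappa+o(1).
\end{equation}

The set $\{z>\sigma\}$ has $\psi$-measure at most $CY/\sigma$, which tends to zero. Hence $F_s=L_s'\mathbf 1_{\{z\leq\sigma\}}$ satisfies $\|F_s-L_s'\|_{L^1}\to0$. The limit (\ref{Epair}), which holds without restriction on $s$, remains true with $F_s$ in place of $L_s'$. By the Cauchy--Schwarz inequality, and letting $a\to1$, we find $\liminf\frac12\|F_s\|_{L^2}^2\geq\kappa$. On the other hand, (\ref{EW}) and (\ref{EuU}) give
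\[
\tfrac12\|F_s\|_{L^2}^2\leq s\int_{\{z\leq\sigma\}}\frac z{2U}\,d\psi+C\sigma s\,(Y+D+e^{-s}),
\]
and the last term tends to zero. So the first term in (\ref{Esplit}) is at least $\kappa+o(1)$, and the second tends to zero. Since
\[
Z\leq C\sigma Y+C\int_{\{z>\sigma\}}z\,d\psi ,
\]
we conclude that $s(Z+D)\to0$.
\end{pf}

Under (\ref{Esmall}), the properties (\ref{Egood}) thus hold with a null set $\mathcal S$. This is assertion 6, and the proof of Theorem \ref{Tmain} is complete.

\begin{thebibliography}{99}

\bibitem{BL}
M. C. Begelman and Z.-Y. Li, {\it Asymptotic domination of cold relativistic MHD winds by kinetic energy flux}, Astrophys. J., 426(1994), 269--278.

\bibitem{Bennett}
W. H. Bennett, {\it Magnetically self-focussing streams}, Phys. Rev., 45(1934), 890--897.

\bibitem{Beskin}
V. S. Beskin, {\it MHD flows in compact astrophysical objects}, Springer, Berlin, 2010.

\bibitem{BP}
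R. D. Blandford and D. G. Payne, {\it Hydromagnetic flows from accretion discs and the production of radio jets}, Mon. Not. R. Astron. Soc., 199(1982), 883--903.

\bibitem{Bogovalov}
S. V. Bogovalov, {\it Formation of jets during the ejection of plasma by an axisymmetric rotator}, Astron. Lett., 21(1995), 565--571.

\bibitem{BT}
S. Bogovalov and K. Tsinganos, {\it On the magnetic acceleration and collimation of astrophysical outflows}, Mon. Not. R. Astron. Soc., 305(1999), 211--224.

\bibitem{Chandra}
S. Chandrasekhar, {\it Axisymmetric magnetic fields and fluid motions}, Astrophys. J., 124(1956), 232--243.

\bibitem{CLB}
T. Chiueh, Z.-Y. Li and M. C. Begelman, {\it Asymptotic structure of hydromagnetically driven relativistic winds}, Astrophys. J., 377(1991), 462--466.

\bibitem{Eichler}
D. Eichler, {\it Magnetic confinement of jets}, Astrophys. J., 419(1993), 111--116.

\bibitem{HN}
J. Heyvaerts and C. Norman, {\it The collimation of magnetized winds}, Astrophys. J., 347(1989), 1055--1081.

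\bibitem{HN1}
J. Heyvaerts and C. Norman, {\it Global asymptotic solutions for relativistic magnetohydrodynamic jets and winds}, Astrophys. J., 596(2003), 1240--1255.

\bibitem{HN2}
J. Heyvaerts and C. Norman, {\it Kinetic energy flux versus Poynting flux in magnetohydrodynamic winds and jets: the intermediate regime}, Astrophys. J., 596(2003), 1256--1269.

\bibitem{HN3}
J. Heyvaerts and C. Norman, {\it Global asymptotic solutions for nonrelativistic magnetohydrodynamic jets and winds}, Astrophys. J., 596(2003), 1270--1294.

\bibitem{Lions}
P.-L. Lions, {\it Mathematical topics in fluid mechanics, Vol. 2: Compressible models}, Oxford University Press, 1998.

\bibitem{Mestel}
L. Mestel, {\it A note on equatorial acceleration in a magnetic star}, Mon. Not. R. Astron. Soc., 122(1961), 473--478.

\bibitem{Michel}
F. C. Michel, {\it Rotating magnetospheres: an exact 3-D solution}, Astrophys. J., 180(1973), L133.

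\bibitem{Morawetz}
C. S. Morawetz, {\it Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A, 306(1968), 291--296.

\bibitem{Okamoto}
I. Okamoto, {\it Do magnetized winds self-collimate?}, Mon. Not. R. Astron. Soc., 307(1999), 253--278.

\bibitem{Parker}
E. N. Parker, {\it Dynamics of the interplanetary gas and magnetic fields}, Astrophys. J., 128(1958), 664--676.

\bibitem{Sakurai}
T. Sakurai, {\it Magnetic stellar winds: a 2-D generalization of the Weber--Davis model}, Astron. Astrophys., 152(1985), 121--129.

\bibitem{WD}
E. J. Weber and L. Davis, Jr., {\it The angular momentum of the solar wind}, Astrophys. J., 148(1967), 217--227.

\end{thebibliography}
\end{document}
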